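\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cok}{\operatorname{cok}}

\title{Sharp Degree Bounds in the Ideal Generation Problem\\ for Fat Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harbourne proved that the maximal rank property holds for all but finitely many members of a Cremona equivalence class of fat point subschemes of $\PP^2$, provided that the points are strongly nonspecial and the subscheme is expectedly good. We remove both hypotheses and replace ``all but finitely many'' by explicit inequalities. These do not involve the number or position of the points, and each of them is best possible. When they hold, we also give the minimal free resolution.
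\end{abstract}

\section{Introduction}

The ground field $k$ is algebraically closed, of any characteristic, and $R=k[x_0,x_1,x_2]$. Let $Z=m_1p_1+\cdots+m_rp_r$ be a fat point subscheme of $\PP^2$. Here the $p_i$ are arbitrary distinct points, and the $m_i$ are nonnegative integers, not all zero. We index the points so that $m_1$ is the largest multiplicity, and we write $\deg Z=\sum\binom{m_i+1}{2}$. Given the Hilbert function of $I=I(Z)$, finding the modules in a minimal free resolution of $I$ amounts to finding the ranks of the multiplication maps
\[
\mu_t\colon I_t\otimes R_1\to I_{t+1}.
\]
The ideal has the \emph{maximal rank property} if every $\mu_t$ is injective or surjective. Let $\alpha$ be the least $t$ with $I_t\neq0$, and let $\beta$ be the least $t$ for which the forms in $I_t$ have no common factor.

The maximal rank property often fails, but Harbourne [H] showed that it holds asymptotically. He divided the fat point subschemes supported at $p_1,\dots,p_r$ into Cremona equivalence classes, and proved that $\alpha=\beta$ and the maximal rank property hold for all but finitely many members of the class of $Z$. His theorem assumes that the points are strongly nonspecial and that $Z$ is expectedly good. (These terms are recalled in Section~\ref{notation}.) The first assumption excludes special configurations. The second, for ten or more generic points and arbitrary $Z$, rests on the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.

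We show that neither assumption is needed, and we locate the exceptions. Put
\[
s=\beta^2-\sum m_i^2,\qquad
a=\beta(\beta-3)-\sum m_i(m_i-1),\qquad
c=\max(s,a).
\]
For a curve of degree $\beta$ with multiplicities $m_i$, the proper transform on the blowing up of the points has self-intersection $s$ and arithmetic genus $1+a/2$. Thus $s$, $a$ and $c$ are constant on each Cremona equivalence class.

\begin{theorem}\label{main}
Let $Z\subset\PP^2$ be any fat point subscheme.
\begin{itemize}
\item[(a)] If $8s<3\beta$, then $\alpha=\beta$ and
\[
\dim\ker\mu_\beta=\dim I(Z-p_1)_{\beta-1}.
\]
If moreover $s<\beta-m_1$, then $\mu_\beta$ is injective.
\item[(b)] If $8a<3\beta$, then for every $t>\beta$,
\[
\dim\ker\mu_t=\dim I(Z+p_1)_t+\binom{t+1}{2}-\deg(Z-p_1).
\]
If moreover $a<\beta-m_1$, then $\mu_t$ is surjective for every $t>\beta$.
\item[(c)] If $c<\min(3\beta/8,\ \beta-m_1)$, then $\alpha=\beta$ and $I$ has the maximal rank property. With $h=\dim I_\beta$ and $\delta=h-\binom{\beta+2}{2}+\deg Z$, its minimal free resolution is
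\[
0\to R[-\beta-3]^{\delta}\oplus R[-\beta-2]^{\beta+1-h-2\delta}
\to R[-\beta-1]^{\beta+2-2h-\delta}\oplus R[-\beta]^{h}\to I\to0.
\]
\end{itemize}
\end{theorem}

So as soon as $\beta>8c/3$, all graded Betti numbers of $Z$ can be read off from the Hilbert functions of $Z$ and $Z\pm p_1$, however many points there are. When the number of points is fixed, the condition on $m_1$ can be absorbed into a bound on $\beta$. This gives an unconditional and effective form of Harbourne's theorem. Since zero multiplicities are allowed, there is no loss in taking $r\ge6$.

\begin{corollary}\label{cremona}
Let $r\ge6$. If $2\beta>rc+1$, then $\alpha=\beta$ and $I(Z)$ has the maximal rank property. In particular, for any distinct points of $\PP^2$, these conclusions hold for all but finitely many members of every Cremona equivalence class.
\end{corollary}

The hypothesis of Theorem~\ref{main}(c) is sharp. In Section~\ref{sharp} we give failures of the maximal rank property with $8s=3\beta$, with $8a=3\beta$, and with $c=\beta-m_1$; in each case the remaining inequalities hold. The first and third kinds occur in arbitrarily large degree. There are also failures with $2\beta=rc+1$ for every odd $r\ge7$.

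For at most ten points, it is enough to fix the dimension of $I_\beta$ instead of the Cremona class.

\begin{corollary}\label{ten}
Let $Z$ be supported at any $r\le10$ points, and let $h=\dim I(Z)_\beta$. If $\beta>48(h-1)$, then $\alpha=\beta$ and $I(Z)$ has the maximal rank property.
\end{corollary}

The three statements are proved in Section~\ref{bounds}. They do not settle the separate conjecture of [H] that the maximal rank property holds for all uniform subschemes supported at $r>9$ general points.

\subsection{Earlier Work}

For general points, the resolution of $I(Z)$ is known when $r\le8$; see Catalisano [Cat] for $r\le5$, and Fitchett, Harbourne and Holay [FHH] and their references for the rest. Multiplicities at most three are treated by Ballico and Id\`a [BI], and nearly uniform subschemes by Harbourne, Holay and Fitchett [HHF]. Gimigliano, Harbourne and Id\`a [GHI1], [GHI2] relate the Betti numbers to the splitting of the cotangent bundle of $\PP^2$ on rational curves. Ramos and Simis [RS] study the fat point ideals of homaloidal nets, for which $s=1$. We know of no earlier version of Harbourne's asymptotic theorem without its two hypotheses.

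The closest antecedent of Theorem~\ref{main}(a) is in [H]. Adapting bounds of Campanella [Cam], Harbourne proved that
\[
\dim I(Z-p_1)_{t-1}\le\dim\ker\mu_t\le\dim I(Z-p_1)_{t-1}+\dim I(Z+p_1)_t,
\]
which makes $\mu_\beta$ injective when $s<\min(m_1,\beta-m_1)$. Ascenzi's bound [A] for splitting types has the same shape. Now $m_1$ can be as small as about $\beta/\sqrt r$, and our criterion puts $3\beta/8$ in its place. In degrees above $\beta$, the argument of [H] uses the assumed vanishing of $h^1$. We instead pass by duality to the adjoint linear system, and apply the same bound a second time.

Several of our tools are standard. The interpretation of $\ker\mu_t$ by the cotangent bundle is as in [GHI1]. Lemma~\ref{chern} is the classical count of the singular points of a plane foliation, done on a blowing up, and Lemma~\ref{koszul} is a form of linkage [PS]. The extremal case of our bound involves octics with seven triple points, whose unusual behavior was noticed in [H], [FHH] and [GHI2].

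\subsection{The Blown up Plane}\label{notation}

Let $\pi\colon X\to\PP^2$ be the blowing up of $p_1,\dots,p_r$. Write $e_0$ for the pullback of the class of a line, $E_i$ for the exceptional curve over $p_i$, and $e_i$ for its class. These classes form an orthogonal basis of $\operatorname{Cl}(X)$, with $e_0^2=1$ and $e_i^2=-1$ for $i>0$. The canonical class is $K=-3e_0+e_1+\cdots+e_r$. We write $H^i(F)$ for $H^i(X,\cO_X(F))$, call $F$ \emph{effective} if $h^0(F)>0$, and abbreviate ``numerically effective'' to \emph{nef}.

If $F=te_0-\sum n_ie_i$ with $t\ge0$ and all $n_i\ge0$, then $h^2(F)=0$, and Riemann--Roch reads
\begin{equation}\label{RR}
h^0(F)-h^1(F)=\frac{F^2-K\cdot F}{2}+1=\binom{t+2}{2}-\sum\binom{n_i+1}{2}.
\end{equation}
Set $F_t=te_0-\sum m_ie_i$, so that $I_t=H^0(F_t)$, and set $H=F_\beta$. Then
\[
s=H^2,\qquad a=(K+H)\cdot H,\qquad \delta=h^1(H).
\]

The Weyl group $W$ is generated by the reflections in $e_0-e_1-e_2-e_3$ and in the classes $e_i-e_{i+1}$ with $i>0$. It preserves $K$ and the intersection form. Following [H], two fat point subschemes supported at $p_1,\dots,p_r$ are \emph{Cremona equivalent} if their classes $H$ lie in one $W$-orbit. The points are \emph{strongly nonspecial} if $h^0$ is constant on all $W$-orbits. The subscheme is \emph{expectedly good} if $F_\alpha$ is the sum of a nef class with $h^1=0$ and a fixed divisor made of $(-1)$-curves. We shall have no further use for the last two notions.

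\section{Background on the Cotangent Bundle}

Let $\cM=\pi^*\Omega_{\PP^2}(1)$, so that there is an exact sequence
\begin{equation}\label{euler}
0\to\cM\to R_1\otimes\cO_X\to\cO_X(e_0)\to0.
\end{equation}
The bundle $\cM$ has rank two, with $c_1(\cM)=-e_0$ and $c_2(\cM)=1$, and it is trivial on each $E_i$. The wedge product identifies $\cM^\vee$ with $\cM(e_0)$. Twisting \eqref{euler} and taking cohomology gives
\begin{equation}\label{kercok}
\ker\mu_t=H^0(\cM(F_t)),\qquad \cok\mu_t\subseteq H^1(\cM(F_t)),
\end{equation}
where the inclusion is an equality if $h^1(F_t)=0$. In the same way,
\begin{equation}\label{vanish}
H^0(\cM)=0,\qquad H^1(\cM(je_0))=H^2(\cM(je_0))=0\quad\text{for } j\ge0.
\end{equation}

Choose coordinates with $p_1=(1:0:0)$. Then $x_1$ and $x_2$ define sections of $\cO_X(e_0-e_1)$ with no common zero. Hence $(0,x_2,-x_1)$ is a nowhere vanishing section of $\cM(e_0-e_1)$, and we obtain an exact sequence of bundles
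\begin{equation}\label{sub}
0\to\cO_X(e_1-e_0)\to\cM\to\cO_X(-e_1)\to0.
\end{equation}

Since $k$ is infinite, $I_\beta$ contains two coprime forms $f$ and $g$, which we fix. As sections of $\cO_X(H)$ they may both vanish on some of the curves $E_i$. Let $N=\sum n_iE_i$ be the common part of their divisors, and put $H'=H-N$. Then $f$ and $g$ give sections of $\cO_X(H')$ with finitely many common zeros.

\begin{lemma}\label{nef}
The class $H$ is nef. In particular, $s\ge0$ and $m_1+m_i\le\beta$ for all $i>1$.
\end{lemma}

\begin{proof}
An irreducible curve meeting $H$ negatively would be a component of $N$, but $H\cdot e_i=m_i\ge0$. The inequalities follow because $H$ and $e_0-e_1-e_i$ are effective.
\end{proof}

Let $\cJ\subseteq\cO_X(H')$ be the subsheaf generated by $f$ and $g$. It has finite colength, and it has the Koszul resolution
\begin{equation}\label{kos}
0\to\cO_X(-H')\to\cO_X^{2}\to\cJ\to0.
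\end{equation}

\begin{lemma}\label{koszul}
Let $\cG$ be a vector bundle on $X$ whose restriction to each $E_i$ is a sum of line bundles of degree at least $-1$. There are maps
\[
H^1(\cG(H))\longleftarrow H^1(\cG\otimes\cJ)\longrightarrow H^0(\cG^\vee(K+H'))^\vee,
\]
natural in $\cG$. The left map is surjective, and the right map is injective if $H^1(\cG)=0$.
\end{lemma}

\begin{proof}
The right map is the connecting homomorphism of \eqref{kos} tensored with $\cG$, followed by Serre duality. Its kernel is the image of $H^1(\cG)^2$.

The left map is induced by $\cJ\subseteq\cO_X(H')\subseteq\cO_X(H)$. The first inclusion has a cokernel of finite length, so it induces a surjection on $H^1$ after tensoring with $\cG$. Factor the second into steps $\cO_X(D-e_i)\subset\cO_X(D)$, adding one exceptional curve at a time. At each step $D\cdot e_i\ge m_i\ge0$. Thus $H^1(\cG(D)|_{E_i})=0$, and each step induces a surjection on $H^1$.
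\end{proof}

\begin{corollary}\label{reg}
If $a<\beta$, then $h^1(F_{\beta+1})=0$.
\end{corollary}

\begin{proof}
We have $(K+H'-e_0)\cdot H\le a-\beta<0$, so $K+H'-e_0$ is not effective. Apply Lemma~\ref{koszul} to $\cG=\cO_X(e_0)$.
\end{proof}

\section{The Bounds and Their Consequences}\label{bounds}

By \eqref{kercok}, a linear syzygy is a section of a twist of $\cM$. We begin with sections that vanish along no curve.

\begin{lemma}\label{chern}
Let $B=be_0-\sum k_ie_i$, and suppose that $\cM(B)$ has a section with only finitely many zeros. Then $b\ge1$, all $k_i\ge0$, and
\[
\sum k_i^2\le b^2-b+1.
\]
\end{lemma}

\begin{proof}
By \eqref{euler}, the section is a triple of sections of $\cO_X(B)$ with finitely many common zeros. So $B$ is effective and nef, whence $b\ge0$, $k_i\ge0$ and $B^2\ge0$. If $b=0$, then $B=0$, contrary to $H^0(\cM)=0$. Finally, the zero scheme of the section has length $c_2(\cM(B))=1-b+B^2$, so this number is nonnegative.
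\end{proof}

The constant $3/8$ comes from the next lemma.

\begin{lemma}\label{slope}
Let $B$ be as in Lemma~\ref{chern}. Either $B=e_0-e_i$ for some $i$, or $8B\cdot H\ge3\beta$.
\end{lemma}

\begin{proof}
Put $A=8B-3e_0$. Assuming that $B$ is not of the form $e_0-e_i$, we must show that $A\cdot H\ge0$. Since $H$ is nef, this holds whenever $A$ is effective.

If $b=1$, then $\sum k_i^2\le1$. So $B=e_0$ and $A=5e_0$.

If $b=2$, then $\sum k_i^2\le3$. By \eqref{RR},
\[
h^0(2B-e_0)\ge10-\sum k_i(2k_i+1)\ge10-3\sum k_i^2\ge1.
\]
Hence $A=4(2B-e_0)+e_0$ is effective.

If $b=3$, then $\sum k_i^2\le7$ and $A=21e_0-\sum8k_ie_i$. By \eqref{RR},
\[
h^0(A)\ge253-\sum4k_i(8k_i+1)\ge253-36\sum k_i^2\ge1.
\]

If $b\ge4$, then $B^2\ge b-1$ gives
\[
A^2=64B^2-48b+9\ge16b-55>0.
\]
Thus $\sum(8k_i)^2<(8b-3)^2$. Since also $\sum m_i^2\le\beta^2$, the Cauchy--Schwarz inequality gives
\[
A\cdot H=(8b-3)\beta-\sum8k_im_i\ge0.\qedhere
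\]
\end{proof}

\begin{proposition}\label{key}
Let $F$ be any class on $X$ with $8F\cdot H<3\beta$. Then every section of $\cM(F)$ lies in the subbundle $\cO_X(F-e_0+e_1)$ given by \eqref{sub}. If moreover $F\cdot H<\beta-m_1$, then $H^0(\cM(F))=0$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a nonzero section, and let $D\ge0$ be the largest divisor along which it vanishes. Then $\sigma$ is the product of an equation of $D$ and a section $\tau$ of $\cM(B)$ with finitely many zeros, where $B=F-D$. As $H$ is nef,
\[
B\cdot H\le F\cdot H<3\beta/8.
\]
By Lemma~\ref{slope}, $B=e_0-e_i$ for some $i$, and then $m_i>5\beta/8$. Since $m_1\ge m_i$, Lemma~\ref{nef} forces $i=1$. The image of $\tau$ in the quotient of \eqref{sub} is therefore a section of $\cO_X(e_0-2e_1)$, and so it is zero. Hence $\tau$, and with it $\sigma$, lies in the subbundle.

If $F\cdot H<\beta-m_1$, then $F-e_0+e_1$ meets $H$ negatively, so it is not effective.
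\end{proof}

We apply this once to $H$ and once to the adjoint classes.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) We have $F_{\beta-1}\cdot H=s-\beta<0$, so $I_{\beta-1}=0$ and $\alpha=\beta$. Proposition~\ref{key} with $F=H$ identifies $\ker\mu_\beta$ with
\[
H^0(H-e_0+e_1)=I(Z-p_1)_{\beta-1},
\]
and shows that it vanishes if $s<\beta-m_1$.

(b) Let $t=\beta+j$ with $j\ge1$. Put $\cG=\cM(je_0)$, and let $\cG'=\cO_X((j-1)e_0+e_1)$ be its subbundle given by \eqref{sub}. Lemma~\ref{koszul} applies to both bundles and yields a commutative diagram
\[
\begin{array}{ccccc}
H^1(F_t-e_0+e_1)&\twoheadleftarrow&H^1(\cG'\otimes\cJ)&\longrightarrow&H^0((\cG')^\vee(K+H'))^\vee\\[3pt]
\big\downarrow{\scriptstyle u}&&\big\downarrow{\scriptstyle v}&&\big\downarrow{\scriptstyle w}\\[3pt]
H^1(\cM(F_t))&\twoheadleftarrow&H^1(\cG\otimes\cJ)&\hookrightarrow&H^0(\cG^\vee(K+H'))^\vee.
\end{array}
\]
The lower right map is injective by \eqref{vanish}.

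The wedge product identifies $\cG^\vee(K+H')$ with $\cM(F)$, where $F=K+H'-(j-1)e_0$. Here
\[
F\cdot H=a-N\cdot H-(j-1)\beta\le a<3\beta/8.
\]
Under this identification, the transpose of $w$ pairs a section of $\cM(F)$ with the line subbundle in \eqref{sub} by the wedge product. By Proposition~\ref{key}, every section lies in that same subbundle, so $w=0$. The injection in the diagram gives $v=0$, and the upper surjection then gives $u=0$.

Twisting \eqref{sub} by $F_t$, we therefore get an exact sequence
\[
0\to H^0(F_t-e_0+e_1)\to\ker\mu_t\to H^0(F_t-e_1)\to H^1(F_t-e_0+e_1)\to0.
\]
We have $H^0(F_t-e_1)=I(Z+p_1)_t$. By \eqref{RR}, the dimensions of the two outer terms differ by $\binom{t+1}{2}-\deg(Z-p_1)$. This proves the formula.

If $a<\beta-m_1$, then $H^0(\cM(F))=0$ by Proposition~\ref{key}. The lower row of the diagram gives $H^1(\cM(F_t))=0$, so $\mu_t$ is surjective by \eqref{kercok}.

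(c) By (a) and (b), $\alpha=\beta$, and $\mu_t$ is injective for $t\le\beta$ and surjective for $t>\beta$. By Corollary~\ref{reg} and \eqref{RR}, $\dim I_{\beta+1}=h-\delta+\beta+2$. So the minimal free resolution $0\to P_1\to P_0\to I\to0$ has
\[
P_0=R[-\beta-1]^{\beta+2-2h-\delta}\oplus R[-\beta]^h.
\]
Since $\mu_\beta$ is injective, $P_1$ has no generator of degree less than $\beta+2$. Sheafifying the resolution gives
\[
h^1(F_t)=h^1(\PP^2,\mathcal I_Z(t))=h^2(\PP^2,\widetilde{P_1}(t))\qquad\text{for }t\ge\beta.
\]
The case $t=\beta+1$ shows that $P_1$ has no generator of degree greater than $\beta+3$. The case $t=\beta$ then shows that it has exactly $\delta$ generators of degree $\beta+3$. The number in degree $\beta+2$ follows from $\operatorname{rank}P_1=\operatorname{rank}P_0-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cremona}]
Since $r\ge6$ and $c\ge s\ge0$, the hypothesis gives $\beta>3c$, and hence $8c<3\beta$. Put $e=\beta-m_1$. If $e>c$, Theorem~\ref{main}(c) applies. If $e=0$, then $Z=m_1p_1$ by Lemma~\ref{nef}; in this case $I$ is generated in degree $\beta$, and the conclusions are clear.

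Suppose that $1\le e\le c$. By Lemma~\ref{nef}, $m_i\le e$ for $i>1$, so
\[
c\ge s\ge\beta^2-(\beta-e)^2-(r-1)e^2=2\beta e-re^2.
\]
Thus $2\beta\le re+c/e$. The right side is a convex function of $e$, so on $[1,c]$ it is at most $\max(r+c,\,rc+1)=rc+1$. This contradicts the hypothesis.

For the last assertion, recall that $c$ is constant on a Cremona equivalence class, and note that it is unchanged by adding points of multiplicity zero. The exceptions in the class thus have bounded $\beta$. Since $m_i\le\beta$, there are only finitely many of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ten}]
We may take $r=10$. Put $\kappa=K\cdot H=\sum m_i-3\beta$, so that $a=s+\kappa$. By \eqref{RR} and the hypothesis,
\[
s\le2h-2+\kappa<\beta/24+\kappa.
\]
If $\kappa\le0$, then $c<\beta/24$. So $10c+1<2\beta$, and Corollary~\ref{cremona} applies.

Now let $\kappa>0$, so that $c<\beta/24+2\kappa$. Write $m_1=x\beta$, with $0<x\le1$. Since $s\ge0$, the Cauchy--Schwarz inequality gives
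\[
m_2+\cdots+m_{10}\le3\beta\sqrt{1-x^2}\le3\beta(1-x^2/2).
\]
Hence $2\kappa\le(2x-3x^2)\beta$. For all real $x$ we have $2x-3x^2\le1/3$ and $2x-3x^2\le3/4-x$. Therefore
\[
c<\frac{\beta}{24}+\frac{\beta}{3}=\frac{3\beta}{8}
\qquad\text{and}\qquad
c<\frac{\beta}{24}+\frac{3\beta}{4}-m_1<\beta-m_1,
\]
and Theorem~\ref{main}(c) applies.
\end{proof}

\begin{remark}
If $h^1(H)=0$, as in the setting of [H], then $I$ is $(\beta+1)$-regular, and $\mu_t$ is automatically surjective for $t>\beta$. In that case the proofs of Theorem~\ref{main}(c) and of the bound in Corollary~\ref{cremona} go through with $s$ in place of $c$.
\end{remark}

\begin{remark}
The proofs of Lemmas~\ref{chern} and~\ref{slope} allow infinitely near points, and they use only that $H$ is nef. Let $V\subseteq R_d$ be any space of forms without a common factor. Resolve its base points, and let $s$ be the self-intersection of the resulting free linear system. Arguing as in Proposition~\ref{key}, we find that if $V$ has a linear syzygy, then either $3d\le8s$ or some base point has multiplicity at least $d-s$. For $s=1$, this says that a plane Cremona map of degree at least three with a linear syzygy is a de Jonqui\`eres map; compare [RS].
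\end{remark}

\begin{example}
Suppose that $|H|$ is a base point free pencil whose general member is an irreducible curve of arithmetic genus one. Then $s=a=0$, $h=2$ and $\delta=1$, so $Z$ does not impose independent conditions in degree $\beta$. Since $m_1<\beta$, Theorem~\ref{main}(c) gives the resolution
\[
0\to R[-\beta-3]\oplus R[-\beta-2]^{\beta-3}\to R[-\beta-1]^{\beta-3}\oplus R[-\beta]^2\to I\to0.
\]
For Halphen pencils at nine points of a smooth cubic, this agrees with the number of generators found in [H].
\end{example}

\section{Sharpness of the Bounds}\label{sharp}

Each example starts from a class $H=de_0-\sum m_ie_i$ such that $|H|$ has no fixed component and $H^2<d$. Then $H-e_0$ is not effective, so $Z=\sum m_ip_i$ has $\alpha=\beta=d$, and the notation agrees with that used above.

\subsection{The Constant $3/8$}

Let $Y$ be the blowing up of seven general points $p_1,\dots,p_7$, and put
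\[
B=3e_0-e_1-\cdots-e_7,\qquad \ell=8e_0-3(e_1+\cdots+e_7).
\]
The cubics through the seven points form a space of dimension $3$, and the quartics a space of dimension $8$. As $3\cdot3>8$, we have $H^0(\cM(B))\ne0$. The class $3\ell-B=21e_0-8(e_1+\cdots+e_7)$ is effective by \eqref{RR}.

The system $|\ell|$ is the homaloidal net of the Geiser involution. It defines a birational morphism from $Y$ to a second plane. Further points will be chosen in the open set where the two planes are identified, so they are also distinct points of the original plane.

\begin{example}[$8s=3\beta$]\label{exs}
Let $q\ge2$. In the second plane, take an irreducible curve of degree $q$ with an ordinary point of multiplicity $q-1$, moved by a general projective transformation. Blow up that point and $2q$ general points of the curve. Its proper transform $E$ is smooth and rational, with
\[
E=q\ell-(q-1)e_8-e_9-\cdots-e_{2q+8},\qquad E^2=K\cdot E=-1,\qquad E\cdot\ell=q.
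\]
For $1\le i\le q$ we have $(\ell+iE)\cdot E=q-i\ge0$. Restricting to $E$ shows by induction that $h^1(\ell+iE)=0$, and that $H^0(\ell+qE)$ maps onto $H^0(\cO_E)$. Since $|\ell|$ is base point free, so is $|\ell+qE|$.

Take $H=3(\ell+qE)$, and put $n=1+q^2$. We also allow $q=0$, meaning that no further point is blown up and $H=3\ell$. Then
\[
\beta=24n,\qquad m_1=9n,\qquad s=9n,\qquad K\cdot H=-9-3q.
\]
Thus $a<s$, $8s=3\beta$ and $s<\beta-m_1$.

The class $H-B=(3\ell-B)+3qE$ is effective, so $H^0(\cM(H))\neq0$ and $\mu_\beta$ is not injective. On the other hand, $|H|$ maps $X$ onto a nondegenerate surface of degree at most $s$ in $\PP^{h-1}$, so $h\le s+2$. By \eqref{RR},
\[
\dim I_{\beta+1}\ge\frac{9n+9+3q}{2}+24n+3>27n+6\ge3h.
\]
So $\mu_\beta$ is not surjective either. The formula of Theorem~\ref{main}(a) also fails, because $s<\beta-m_1$ forces $I(Z-p_1)_{\beta-1}=0$.

For $q=0$ we get $Z=9(p_1+\cdots+p_7)$, the smallest of the uniform failures with $\alpha=\beta$ listed in [H]. Since $q$ can be arbitrarily large, the constant $3/8$ cannot be improved even for large $\beta$.
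\end{example}

\begin{example}[$8a=3\beta$]\label{exa}
Let $p_8,\dots,p_{43}$ be the $36$ intersection points of two general sextics in the second plane, and take $H=6\ell-e_8-\cdots-e_{43}$. Then $|H|$ is a base point free pencil, and
\[
\beta=48,\qquad m_1=18,\qquad s=0,\qquad a=18.
\]
Thus $8a=3\beta$ and $a<\beta-m_1$.

Here $H'=H$ and $\cJ=\cO_X(H)$. Combining Corollary~\ref{reg} with \eqref{kercok}, \eqref{vanish} and \eqref{kos}, we get
\[
\cok\mu_{49}=H^1(\cM(H+e_0))\cong H^2(\cM(e_0-H))\cong H^0(\cM(K+H))^\vee.
\]
This is nonzero, since $K+H-B=2(3\ell-B)$ is effective. Nor is $\mu_{49}$ injective, as it kills $x_0f\otimes x_1-x_1f\otimes x_0$. So the condition on $a$ can be neither omitted nor weakened to $8a\le3\beta$, even when $s=0$.
\end{example}

\subsection{A Point of Large Multiplicity}

\begin{example}[$c=\beta-m_1$]\label{exm}
Fix $n\ge1$ and $j\ge2$. The class $(j+1)e_0-je_1$ is very ample on the blowing up of $p_1$. Two general members therefore meet transversally in $2j+1$ points off $E_1$; call them $p_2,\dots,p_{2j+2}$. Once these are blown up, the classes
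\[
P=e_0-e_1,\qquad Q=(j+1)e_0-je_1-e_2-\cdots-e_{2j+2}
\]
move in base point free pencils. Since $P\cdot Q=1$, the two pencils define a birational morphism to $\PP^1\times\PP^1$. Blow up $n$ more general points, so that $r=2j+n+2$, and take
\[
H=P+nQ-e_{2j+3}-\cdots-e_r=P+\sum_{i=2j+3}^{r}(Q-e_i).
\]
Sections of $H$ are forms of bidegree $(1,n)$ vanishing at $n$ general points, so $h=n+2$. By the second expression for $H$, a fixed component would have to be one of the curves of class $Q-e_i$. The graph of a polynomial of degree $n$ interpolating the $n$ points contains none of these. Hence there is no fixed component, and
\[
\beta=n(j+1)+1,\qquad m_1=nj+1,\qquad s=n,\qquad a=-2.
\]
Thus $c=n=\beta-m_1$, while $8c<3\beta$.

As $H-P$ is effective, $\mu_\beta$ is not injective, so its rank is at most $3n+5$. By \eqref{RR},
\[
\dim I_{\beta+1}\ge n+\beta+4\ge4n+5,
\]
so it is not surjective. Thus the maximal rank property fails.

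Finally, $2\beta=rc+1-(c^2-1)$. For $c=1$ these are the de Jonqui\`eres nets, and they satisfy $2\beta=rc+1$ for every odd $r\ge7$. For every fixed $c\ge1$, letting $j$ grow shows that the coefficient of $r$ in Corollary~\ref{cremona} cannot be lowered.
\end{example}

\end{document}
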